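# A short proof of $C^{1,\alpha}$ regularity for fully nonlinear transmission problems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Soria-Carro and Stinga proved that viscosity solutions of fully nonlinear elliptic transmission problems are $C^{1,\alpha}$ up to each side of a $C^{1,\alpha}$ interface. We give a short proof that uses only classical interior theory. It solves no auxiliary boundary value problem and quotes no result on boundary regularity or on transmission problems. The two main ingredients are an explicit barrier and the fact that the horizontal sup-convolution of a subsolution is semiconvex in the vertical direction.

## 1. Introduction

### The theorem

Let $n\ge2$. Let $\mathcal E$ be the class of functions $F$ on symmetric $n\times n$ matrices with $F(0)=0$ and
$$\lambda\|Y\|\le F(X+Y)-F(X)\le\Lambda\|Y\|\qquad\text{for }Y\ge0.$$
Write $x=(x',x_n)$, and let $B_1'$ be the unit ball of $\mathbb R^{n-1}$. For $\psi\in C^{1,\alpha}(\overline{B_1'})$ put
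$$d(x)=x_n-\psi(x'),\quad \Omega^\pm=B_1\cap\{\pm d>0\},\quad \Gamma=B_1\cap\{d=0\},\quad \nu=\nabla d/|\nabla d|.$$
For $F^\pm\in\mathcal E$ we consider viscosity solutions $u\in C(B_1)$ of
$$F^\pm(D^2u)=f\ \text{ in }\Omega^\pm,\qquad u_\nu^+-u_\nu^-=g\ \text{ on }\Gamma,\tag{TP}$$
where $u^\pm$ is the restriction of $u$ to $\Omega^\pm\cup\Gamma$. As usual for viscosity solutions, $f$ is continuous in each open set $\Omega^\pm$. It may be unbounded.

The condition on $\Gamma$ is understood as in [SS]. Let $\varphi$ be continuous, and $C^1$ up to $\Gamma$ on each side. If $\varphi$ touches $u$ from above at $y\in\Gamma$, meaning that $u-\varphi$ has a local maximum there, then $\varphi^+_\nu(y)-\varphi^-_\nu(y)\ge g(y)$. The opposite inequality holds if $\varphi$ touches $u$ from below.

Two exponents in $(0,1)$ appear, both depending only on $n,\lambda,\Lambda$. The first, $\alpha_0$, is the Krylov–Safonov exponent. The second, $\bar\alpha$, is any exponent for which the equations $F(D^2w)=0$, $F\in\mathcal E$, have an interior $C^{1,\bar\alpha}$ estimate. See (A) and (C) in Section 2. We write $[\,\cdot\,]_\alpha$ for the Hölder seminorm.

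**Theorem 1.** *Let $0<\alpha<\bar\alpha$. There are $\theta\in(0,1)$ and $C$, depending only on $n,\lambda,\Lambda,\alpha$, with the following property. Let $\psi\in C^{1,\alpha}(\overline{B_1'})$ and $g\in C^{0,\alpha}(\Gamma)$, and suppose that*
$$\|f\|_{L^n(B_r(x))}\le C_f\,r^\alpha\qquad\text{whenever }B_r(x)\subset B_1,\tag{1}$$
$$|F^+(X)-F^-(X)|\le\theta\|X\|\qquad\text{for all }X.\tag{2}$$
*Then every bounded viscosity solution of* (TP) *satisfies $u^\pm\in C^{1,\alpha}(\overline{\Omega^\pm\cap B_{1/2}})$, and*
$$\|u^\pm\|_{C^{1,\alpha}(\overline{\Omega^\pm\cap B_{1/2}})}\le C\,(1+[\nabla\psi]_\alpha)^{1+1/\alpha}\big(\|u\|_{L^\infty(B_1)}+\|g\|_{C^{0,\alpha}(\Gamma)}+C_f\big).\tag{3}$$
*If $\alpha<\alpha_0$, hypothesis* (2) *can be dropped.*

Apart from its last sentence, this is the main theorem of Soria-Carro and Stinga [SS, Theorem 1.2]. The standard proof of the interior estimate [CC, Corollary 5.7] gives $\bar\alpha=\alpha_0$, and with that choice (2) is never needed. Our formulation differs from that of [SS] in two respects.

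* **The source term.** In [SS], the $L^n$ average of $f$ over $B_r(x)\cap\Omega^\pm$ is assumed to be at most $C_{f^\pm}r^{\alpha-1}$ for small $r$. By covering, this gives (1) with $C_f\le C(C_{f^+}+C_{f^-})$, where $C$ depends on $n$ and on the threshold for "small".
* **The constant.** The estimate in [SS] is printed with the factor $C\|\psi\|_{C^{1,\alpha}}$. This cannot hold literally: take $u\equiv1$, $f=g=0$, and let $\psi\to0$. The factor in (3) is the one produced by the normalizing dilation in [SS, §6, step (i)]. We do not claim linear growth for large $\|\psi\|_{C^{1,\alpha}}$.

### Previous proofs

De Silva, Ferrari and Salsa [DFS] proved $C^{1,\alpha}$ regularity for a flat interface and a homogeneous transmission condition. The proof in [SS] uses that theorem, a Hopf lemma in $C^{1,\alpha}$ domains, and boundary $C^{1,\alpha}$ estimates for the Dirichlet problem. From these it develops:

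* ABP, Harnack and Hölder estimates for (TP);
* a comparison principle and Perron's method for the flat problem;
* stability of flat solutions under displacement of the interface;
* separate iterations for $g(0)=0$ and $g(0)\ne0$, the second with a Dirichlet replacement at every step.

The simplest earlier treatment of curved interfaces that we know is by Jesus and Soria-Carro [JS], who cover the parabolic case. They remove (2) for $\alpha$ below the exponent of the flat problem, and they streamline the stability step. Their proof still passes through the Hopf lemma, a Harnack inequality across the interface, and existence, uniqueness and regularity for the flat problem.

Erneta [E1, E2] treats nonlinear oblique transmission conditions on flat interfaces, also using existence theory and boundary estimates. For linear equations in divergence form, Dong [D] gave a short proof of the theorem of [CSS]. His argument relies on the divergence structure.

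### What is new

The contribution of this paper is the proof. Two elementary lemmas replace the machinery above.

1. **An explicit barrier** (Lemma 3) has its corner exactly on $\Gamma$ and differs from $b\,(x_n)_+$ by at most $C|b|[\nabla\psi]_\alpha$. This product is invariant under the $C^{1,\alpha}$ blow-up. Hence a single iteration handles every value of $g(0)$.
2. **Vertical semiconvexity of horizontal sup-convolutions** (Lemma 5) shows that the upper and lower limits of a blow-up sequence coincide. Compactness therefore requires no Hölder estimate across $\Gamma$. The same lemma gives the regularity of the flat problem when $F^+\ne F^-$.

Several ideas are borrowed. The compactness and iteration scheme is Caffarelli's [C]. Half-relaxed limits are due to Barles and Perthame (see [CIL, §6]). Horizontal sup-convolutions and difference quotients were used for this problem in [DFS]. Keeping the ABP contact set away from $\Gamma$, and perturbing test functions by $\eta|x_n|-Rx_n^2$, both appear in [SS]. Lemma 4 is a simple removability statement of the kind studied in [CLN]. Powers $|x_n|^{1+\alpha}$ are classical in barriers for $C^{1,\alpha}$ domains.

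Section 7 shows that the barrier also gives the Hölder estimate [SS, Theorem 1.1]. The separate $C^{2,\alpha}$ result of [SS] for concave operators is not treated here.

## 2. Interior tools

Constants $C$ depend only on $n,\lambda,\Lambda,\alpha$ unless stated otherwise. Differential inequalities are in the viscosity sense, and $t_+=\max\{t,0\}$. Put
$$\mathcal M(X)=\Lambda\operatorname{tr}X_+-\tfrac\lambda n\operatorname{tr}X_-,\qquad \kappa=n^2\Lambda/\lambda,$$
where $X_\pm\ge0$ are the positive and negative parts of $X$. The Pucci operator $\mathcal M$ is subadditive and positively homogeneous. Moreover, $F(X+Y)\le F(X)+\mathcal M(Y)$ for all $F\in\mathcal E$ and all $X,Y$.

We use the following classical facts, in which $w$ and $f$ are continuous and $F\in\mathcal E$.

**(A)** [CC, Proposition 4.10] If $\mathcal M(D^2w)\ge-|f|$ and $\mathcal M(D^2(-w))\ge-|f|$ in $B_1$, then
$$\|w\|_{C^{0,\alpha_0}(B_{1/2})}\le C\big(\|w\|_{L^\infty(B_1)}+\|f\|_{L^n(B_1)}\big).$$

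**(B)** [CC, Theorem 5.3] If $w_1,w_2$ are continuous and $F(D^2w_1)\ge0\ge F(D^2w_2)$ in an open set, then $\mathcal M(D^2(w_1-w_2))\ge0$ there.

**(C)** (Definition of $\bar\alpha$.) If $F(D^2w)=0$ in $B_1$, then $\|w\|_{C^{1,\bar\alpha}(B_{1/2})}\le C\|w\|_{L^\infty(B_1)}$.

**(D)** [C], [CC, Theorem 8.3] Let $\alpha<\bar\alpha$. If $F(D^2w)=f$ in $B_t(x)\subset B_1$ and (1) holds, then
$$t^{-\alpha}|\nabla w(x)|+[\nabla w]_{\alpha;B_{t/2}(x)}\le C\big(t^{-1-\alpha}\|w\|_{L^\infty(B_t(x))}+C_f\big).$$

We also use that a bounded decreasing limit of upper semicontinuous subsolutions is a subsolution [CIL, §6].

Problem (TP) keeps its form under $u\mapsto c\,(u-\ell)(y+rOx)$, where $c\neq0$, $r>0$, $\ell$ is affine and $O$ is orthogonal. The data $f$ and $g$ are multiplied by $cr^2$ and $cr$. The operators become $X\mapsto cr^2F^\pm(c^{-1}r^{-2}OXO^T)$, so membership in $\mathcal E$ and condition (2) are preserved.

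The next lemma is the usual ABP estimate, with the remark that the equation is needed only near the contact set. We include the standard proof because $f$ may be unbounded.

**Lemma 2.** *Let $B\subset B_1$ be a ball and $E$ a closed set, possibly empty. Let $w\in C(\overline B)$ and $f\in C(B\setminus E)$ satisfy $\mathcal M(D^2w)\ge-|f|$ in $B\setminus E$. If no affine function touches $w$ from above at a point of $B\cap E$, then*
$$m:=\max_{\overline B}w-\max_{\partial B}w\le C\|f\|_{L^n(B\setminus E)}.$$

*Proof.* Assume $m>0$. Let $Z(w)$ be the set of points that maximize $w(x)-p\cdot x$ over $\overline B$ for some $|p|\le m/3$. This set is compact and misses $\partial B\cup E$. Choose an open set $U$ with $Z(w)\subset U\Subset B\setminus E$.

The semiconvex functions $w_j(x)=\max_{y\in\overline B}\{w(y)-j|x-y|^2\}$ converge uniformly to $w$, so $Z(w_j)\subset U$ for large $j$. Since $f$ is uniformly continuous near $\overline U$, we have $\mathcal M(D^2w_j)\ge-|f|-o(1)$ a.e. in $U$, with $o(1)$ uniform.

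At each point of $Z(w_j)$, the function $w_j$ lies between a tangent plane and a tangent paraboloid of fixed opening. Hence $\nabla w_j$ is Lipschitz on $Z(w_j)$, and it maps this set onto $\overline{B_{m/3}}$. Almost everywhere on $Z(w_j)$ we have $D^2w_j\le0$, and therefore $|\det D^2w_j|\le C(|f|+o(1))^n$. The area formula gives $m^n\le C\int_U(|f|+o(1))^n$. Let $j\to\infty$. ∎

## 3. The barrier

Put $K=2\kappa/\alpha$.

**Lemma 3.** *Suppose that $\psi(0)=0$, $\nabla\psi(0)=0$ and $\varepsilon:=[\nabla\psi]_\alpha\le1/K$. Let $u\in C(B_1)$ satisfy $\mathcal M(D^2u)\ge-|f|$ in $B_1\setminus\Gamma$ and $u_\nu^+-u_\nu^-\ge g$ on $\Gamma$. Let $b\in\mathbb R$ satisfy $b+|b|\varepsilon<g$ on $\Gamma$. Then there is $\Phi\in C(B_1)$ such that:*

1. *$|\Phi-b\,(x_n)_+|\le C|b|\varepsilon$ in $B_1$;*
2. *$\mathcal M(D^2(u-\Phi))\ge-|f|$ in $B_1\setminus\Gamma$;*
3. *no $C^1$ function touches $u-\Phi$ from above at a point of $\Gamma$.*

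*Proof.* Let
$$H(z)=2|z|^{1+\alpha}-K|z_n|^{1+\alpha}.$$
Where $z_n\ne0$,
$$\mathcal M(D^2H)\le(1+\alpha)\Big(2n\Lambda|z|^{\alpha-1}-K\alpha\tfrac\lambda n|z_n|^{\alpha-1}\Big)\le0.$$
At a point $z\ne0$ with $z_n=0$, the function $2|z|^{1+\alpha}-Rz_n^2$ touches $H$ from above for every $R$. Taking $R$ large, we conclude that at every $z\neq0$ some $C^2$ function $\tilde H$ with $\mathcal M(D^2\tilde H(z))\le0$ touches $H$ from above.

For $y\in\overline\Gamma$ define
$$\Phi_y(x)=b\,\nabla d(y)\cdot(x-y)+|b|\varepsilon\,H(x-y),$$
and set
$$\Phi=\min_{y\in\overline\Gamma}\Phi_y\ \text{ in }\Omega^+\cup\Gamma,\qquad\Phi=0\ \text{ in }\Omega^-.$$
Since $d(y)=0$, Taylor's formula gives
$$|d(x)-\nabla d(y)\cdot(x-y)|\le\varepsilon|x-y|^{1+\alpha}.\tag{4}$$
If $x\in\Gamma$, then $|x_n-y_n|\le\varepsilon|x-y|$, because $|\nabla\psi|\le\varepsilon$. As $K\varepsilon\le1$, it follows that $H(x-y)\ge|x-y|^{1+\alpha}$. By (4), $\Phi_y(x)\ge0=\Phi_x(x)$. Thus $\Phi=0$ on $\Gamma$, and $\Phi$ is continuous.

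Inequality (4) also gives, for all $x\in B_1$ and $y\in\Gamma$,
$$-C|b|\varepsilon\le\Phi(x)-b\,d_+(x)\le C|b|\varepsilon|x-y|^{1+\alpha}.\tag{5}$$
Since $|d-x_n|\le\varepsilon$, this proves assertion 1.

Assertion 2 is clear in $\Omega^-$. Let $\varphi\in C^2$ touch $u-\Phi$ from above at $x\in\Omega^+$. Choose $y$ with $\Phi(x)=\Phi_y(x)$, and note that $y\neq x$. Then $\varphi+\Phi_y$ touches $u$ from above at $x$. This remains true when $H$ is replaced by the function $\tilde H$ associated with $z=x-y$. Subadditivity of $\mathcal M$ now gives $\mathcal M(D^2\varphi(x))\ge-|f(x)|$.

Finally, suppose that $\varphi\in C^1$ touches $u-\Phi$ from above at $y\in\Gamma$. By (5),
$$\varphi+b\,d_++C|b|\varepsilon|x-y|^{1+\alpha}$$
touches $u$ from above at $y$. This is an admissible test function. The jump of its normal derivative at $y$ is $b|\nabla d(y)|\le b+|b|\varepsilon<g(y)$, a contradiction. ∎

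## 4. The flat limit

Let $T=\{x_n=0\}$. Call the vectors of $T$ *horizontal*, and the direction $e_n$ *vertical*. We say that $w$ has *no ridge* if no function $\varphi-\eta|x_n|$, with $\varphi\in C^2$ and $\eta>0$, touches $w$ from above at a point of $T$.

**Lemma 4.** *Let $G\in\mathcal E$ or $G=\mathcal M$. Let $w$ be bounded and upper semicontinuous in a ball. If $G(D^2w)\ge0$ off $T$ and $w$ has no ridge, then $G(D^2w)\ge0$ in the whole ball.*

*Proof.* The function $w+\eta|x_n|$ is a subsolution off $T$, and no $C^2$ function touches it from above on $T$. So it is a subsolution in the whole ball. Let $\eta\downarrow0$. ∎

**Lemma 5.** *Let $w$ be bounded and upper semicontinuous, with $\mathcal M(D^2w)\ge0$ in $B_1$. For $A,\tau>0$ and $x\in B_{1-\tau}$ put*
$$W(x)=\max\{w(x+e)-A|e|^2:\ e\in T,\ |e|\le\tau\}.$$
*Let $I\subset B_{1-\tau}$ be a vertical segment. Suppose that $w(x+e)-w(x)<A\tau^2$ for all $x\in I$ and all $e\in T$ with $|e|=\tau$. Then $W+\kappa Ax_n^2$ is convex on $I$.*

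*Proof.* Say $I\subset\{x'=z'\}$. Let $J\subset I$ be a compact segment and $\ell$ an affine function of $x_n$. The polynomial
$$q=A|x'-z'|^2-\kappa Ax_n^2+\ell$$
has $\mathcal M(D^2q)=-2A\Lambda<0$. So the maximum of $w-q$ over the closed cylinder with axis $J$ and radius $\tau$ is not attained in the interior. By hypothesis it is not attained on the lateral boundary. It is therefore attained on the top or the bottom.

In other words, $W+\kappa Ax_n^2-\ell$ attains its maximum over $J$ at an endpoint. Since $J$ and $\ell$ are arbitrary, $W+\kappa Ax_n^2$ is convex. ∎

**Proposition 6.** *Let $F^\pm\in\mathcal E$ and $-1\le\underline v\le\overline v\le1$ in $B_1$. Suppose that:*

* *$\overline v$ and $-\underline v$ are upper semicontinuous and have no ridge;*
* *off $T$, the functions $\overline v$ and $\underline v$ coincide and solve $F^\pm(D^2v)=0$ in $B_1\cap\{\pm x_n>0\}$.*

*Then $\overline v=\underline v=:v$ in all of $B_1$. For each $r\le1/4$ there is an affine function $\ell$ with*
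$$|v-\ell|\le C_0\,r^{1+\gamma}\quad\text{in }B_r,$$
*where $C_0=C_0(n,\lambda,\Lambda)$. One may take $\gamma=\bar\alpha$ if $F^+=F^-$, and $\gamma=\alpha_0$ in all cases.*

*Proof.* For a function $w$ of oscillation at most $2$, let $w^\tau$ be the function $W$ of Lemma 5 with $A=3/\tau^2$. The condition on $w(x+e)-w(x)$ in that lemma then holds automatically. If $w$ is upper semicontinuous, so is $w^\tau$, and $w^\tau\downarrow w$ as $\tau\downarrow0$.

**Step 1: for every horizontal $h$,**
$$\mathcal M\big(D^2(\overline v(\cdot+h)-\underline v)\big)\ge0\quad\text{in }B_{1-|h|}.\tag{6}$$
In $B_{1-|h|-\tau}$ consider
$$z_\tau=\overline v^{\,\tau}(\cdot+h)+(-\underline v)^\tau.$$
By Lemma 4, $\overline v$ and $-\underline v$ are subsolutions for $\mathcal M$ in $B_1$. By Lemma 5, $z_\tau$ is semiconvex on vertical segments. Hence $z_\tau$ has no ridge, since touching by $\varphi-\eta|x_n|$ at $x\in T$ would give
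$$z_\tau(x+se_n)+z_\tau(x-se_n)-2z_\tau(x)\le-2\eta|s|+O(s^2).$$

Off $T$, the function $\overline v^{\,\tau}$ is continuous and is a maximum of solutions of $F^\pm=0$, so it is a subsolution. Likewise, $-(-\underline v)^\tau$ is a continuous supersolution off $T$. By (B), $\mathcal M(D^2z_\tau)\ge0$ off $T$. By Lemma 4 this holds across $T$ as well. Letting $\tau\downarrow0$ gives (6).

**Step 2: $\overline v=\underline v$.** By (6) with $h=0$, Lemma 5 applies to $w=\overline v-\underline v$. So $w^\tau$ is semiconvex, and hence continuous, on open vertical segments. It vanishes off $T$, so it vanishes identically. Thus $0\le w\le w^\tau=0$ in $B_{1-\tau}$ for every $\tau$.

If $F^+=F^-=F$, apply Lemma 4 to $v$ with the operator $F$, and to $-v$ with $X\mapsto-F(-X)$. This gives $F(D^2v)=0$ in $B_1$, and (C) yields the estimate with $\gamma=\bar\alpha$.

The remaining two steps are needed only for the last sentence of Theorem 1.

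**Step 3: horizontal derivatives.** This is the usual argument of [CC, §5.3]. For horizontal $h$ put $\Delta_hv=v(\cdot+h)-v$. By (6) for $h$ and $-h$, estimate (A) applies to $\Delta_hv$ with $f=0$.

Suppose that $|\Delta_hv|\le C|h|^\beta$ locally in $B_1$, as is true for $\beta=0$. Then (A) gives, locally,
$$|\Delta_{2h}v-2\Delta_hv|=|\Delta_h\Delta_hv|\le C|h|^{\beta+\alpha_0}.$$
Apply this to $h,2h,4h,\dots$, up to a fixed small length, and sum with weights $\frac12,\frac14,\frac18,\dots$. We obtain $|\Delta_hv|\le C|h|^{\min\{1,\beta+\alpha_0\}}$ locally, provided $\beta+\alpha_0\ne1$. This proviso can be arranged by decreasing $\beta$ slightly.

After finitely many steps we reach $\beta=1$. One more application of (A), to $\Delta_hv/|h|$, gives
$$\|\nabla_{x'}v\|_{C^{0,\alpha_0}(B_{1/2})}\le C.$$

**Step 4: the vertical direction.** Let $r\le1/4$ and $w=v-\nabla_{x'}v(0)\cdot x'$. By Step 3,
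$$|w(x',x_n)-w(0,x_n)|\le\sigma:=Cr^{1+\alpha_0}\qquad\text{for }|x'|\le r,\ |x_n|\le r.$$
Let $I=\{0\}\times[-r,r]$, and let $\ell$ be the affine function of $x_n$ that equals $w$ at the endpoints of $I$. Apply Lemma 5 with $\tau=r$ and $A=2\sigma/r^2$. Since $w\le W\le w+\sigma$ on $I$, convexity gives
$$w\le W+\kappa Ax_n^2\le\ell+(1+2\kappa)\sigma\quad\text{on }I.$$
The same argument applies to $-w$. Hence $|w-\ell|\le(2+2\kappa)\sigma$ in $B_r$. ∎

## 5. Improvement of approximation

**Lemma 7.** *Let $0<\alpha<\bar\alpha$. There are $\rho,\delta\in(0,1)$, depending only on $n,\lambda,\Lambda,\alpha$, with the following property. Let $u$ solve* (TP) *with $\psi(0)=0$ and $\nabla\psi(0)=0$. If $\alpha\ge\alpha_0$, assume* (2) *with $\theta=\delta$. Suppose that for some $a\in\mathbb R$,*
$$|u-a(x_n)_+|\le1\ \text{ in }B_1,\qquad(1+|a|)[\nabla\psi]_\alpha\le\delta,\qquad|g-a|\le\delta,\qquad\|f\|_{L^n(B_1)}\le\delta.$$
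*Then there is an affine function $\ell$ with $|u-a(x_n)_+-\ell|\le\rho^{1+\alpha}$ in $B_\rho$.*

No bound on $a$ is assumed. This matters because $a$ grows under the blow-up.

*Proof.* Let $\gamma=\alpha_0$ if $\alpha<\alpha_0$, and $\gamma=\bar\alpha$ otherwise. Fix $\rho\le1/4$ with $C_0\rho^{1+\gamma}\le\frac12\rho^{1+\alpha}$. Suppose the lemma fails for a sequence $\delta_k\to0$, with data $u_k,a_k,\psi_k,f_k,g_k,F_k^\pm$. Put
$$v_k=u_k-a_k(x_n)_+,\qquad\varepsilon_k=[\nabla\psi_k]_\alpha.$$

Since $|\psi_k|\le\delta_k$, on any compact subset of $B_1\cap\{\pm x_n>0\}$ we have $F_k^\pm(D^2v_k)=f_k$ for large $k$. By (A) and Arzelà–Ascoli, we may pass to a subsequence along which $v_k$ converges locally uniformly in $B_1\setminus T$, and $F_k^\pm\to F^\pm\in\mathcal E$ locally uniformly. If $\alpha\ge\alpha_0$, then $F^+=F^-$. Define
$$\overline v(x)=\limsup_{k\to\infty,\ y\to x}v_k(y),\qquad\underline v(x)=\liminf_{k\to\infty,\ y\to x}v_k(y).$$
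These functions are upper and lower semicontinuous respectively, are bounded by $1$, and agree off $T$.

We verify the remaining hypotheses of Proposition 6. By the symmetry $u\mapsto-u$, it suffices to show that $\overline v$ is a subsolution off $T$ and has no ridge. We use the following consequence of the definition of $\overline v$. If $\phi$ is continuous and $\overline v-\phi$ has a strict maximum over a closed ball $\overline B\subset B_1$ at its centre, then
$$\limsup_{k\to\infty}\Big(\max_{\overline B}(v_k-\phi)-\max_{\partial B}(v_k-\phi)\Big)>0.\tag{7}$$

*The equation off $T$.* Suppose that a quadratic polynomial $\phi$ touches $\overline v$ strictly from above at a point of $\{\pm x_n>0\}$, and that $F^\pm(D^2\phi)<0$. For large $k$ we have $F_k^\pm(D^2\phi)<0$. Hence $\mathcal M(D^2(v_k-\phi))\ge-|f_k|$ in a fixed small ball about that point. Lemma 2 with $E=\emptyset$ contradicts (7).

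*No ridge.* Suppose that $\varphi-\eta|x_n|$ touches $\overline v$ from above at $x_0\in T$, where $\varphi\in C^2$ and $\eta>0$. Put
$$P=\varphi+|x-x_0|^2-Rx_n^2+\tfrac\eta2x_n,\qquad\phi=P-\eta\,(x_n)_+,$$
with $R$ so large that $\mathcal M(D^2P)\le0$ near $x_0$. We have
$$\phi-(\varphi-\eta|x_n|)=|x-x_0|^2+\tfrac\eta2|x_n|-Rx_n^2\ge|x-x_0|^2$$
near $x_0$. So (7) holds in a small ball $B$ centred at $x_0$, in which also $\mathcal M(D^2P)\le0$.

Let $b_k=a_k-\eta$. Then
$$|b_k|\varepsilon_k\le(1+\eta)\delta_k\to0,\qquad g_k-b_k\ge\eta-\delta_k.$$
For large $k$, Lemma 3 therefore applies to $u_k$ and $b_k$, and gives a barrier $\Phi_k$. By assertions 2 and 3 of that lemma, $w_k=u_k-\Phi_k-P$ satisfies the hypotheses of Lemma 2 with $E=\overline{\Gamma_k}$. Thus
$$\max_{\overline B}w_k-\max_{\partial B}w_k\le C\delta_k.$$
By assertion 1,
$$|w_k-(v_k-\phi)|=|\Phi_k-b_k(x_n)_+|\le C|b_k|\varepsilon_k\to0.$$
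This contradicts (7).

Proposition 6 now gives $\overline v=\underline v=v$, which means that $v_k\to v$ locally uniformly in $B_1$. It also gives an affine $\ell$ with $|v-\ell|\le\frac12\rho^{1+\alpha}$ in $B_\rho$. Hence $|v_k-\ell|\le\rho^{1+\alpha}$ in $B_\rho$ for large $k$, contrary to the choice of $u_k$. ∎

## 6. Proof of Theorem 1

Take $\rho,\delta$ from Lemma 7 and set $\theta=\delta$.

**Step 1: iteration.** Suppose first that $\psi(0)=0$ and $\nabla\psi(0)=0$, and that, with $a=g(0)$,
$$\begin{gathered}|u-a(x_n)_+|\le1\ \text{ in }B_1,\qquad(1+|a|)[\nabla\psi]_\alpha\le\delta,\\ [g]_\alpha\le\delta,\qquad\|f\|_{L^n(B_r)}\le\delta r^\alpha\ \text{ for }r\le1.\end{gathered}\tag{8}$$
We construct affine functions $\ell_j$, starting from $\ell_0=0$, such that
$$|u-a(x_n)_+-\ell_j|\le\rho^{j(1+\alpha)}\quad\text{in }B_{\rho^j}.$$
Given $\ell_j$, let $r=\rho^j$ and $\tilde u(x)=r^{-1-\alpha}(u-\ell_j)(rx)$. This function solves a problem (TP) with data
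$$\tilde\psi(x')=r^{-1}\psi(rx'),\qquad\tilde f(x)=r^{1-\alpha}f(rx),\qquad\tilde g(x)=r^{-\alpha}g(rx).$$
With $\tilde a=r^{-\alpha}a$, we have $|\tilde u-\tilde a(x_n)_+|\le1$, $|\tilde g-\tilde a|\le\delta$ and $\|\tilde f\|_{L^n(B_1)}\le\delta$. Moreover,
$$(1+|\tilde a|)[\nabla\tilde\psi]_\alpha\le(r^\alpha+|a|)[\nabla\psi]_\alpha\le\delta.$$
Lemma 7 gives an affine $\tilde\ell$, and we set $\ell_{j+1}(x)=\ell_j(x)+r^{1+\alpha}\tilde\ell(x/r)$.

Since $|\ell_{j+1}-\ell_j|\le2\rho^{j(1+\alpha)}$ in $B_{\rho^{j+1}}$, we have $|\nabla\ell_{j+1}-\nabla\ell_j|\le C\rho^{j\alpha}$. Summing geometric series, we find that $\ell_j$ converges to an affine function $\ell$ with
$$|\nabla\ell|\le C,\qquad|u-a(x_n)_+-\ell|\le C|x|^{1+\alpha}\quad\text{in }B_1.$$
Put $\ell^-=\ell$ and $\ell^+=\ell+ax_n$. Since $|a\psi(x')|\le|x'|^{1+\alpha}$, it follows that $|u-\ell^\pm|\le C|x|^{1+\alpha}$ in $\Omega^\pm$.

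**Step 2: normalization.** In the general case put
$$L=[\nabla\psi]_\alpha,\qquad M=\|u\|_{L^\infty(B_1)}+\|g\|_{C^{0,\alpha}(\Gamma)}+C_f,\qquad r_0=c\,(1+L)^{-1/\alpha},$$
where $c\le1/16$ is a small constant. We may assume $M>0$. Fix $y\in\Gamma\cap B_{3/4}$, and use coordinates $x=y+r_0O\xi$, with $O$ orthogonal and $Oe_n=\nu(y)$.

The field $\nabla d/|\nabla d|$ has Hölder seminorm at most $L$. In the new coordinates it equals $e_n$ at the origin and has seminorm at most $c^\alpha$ in $B_2$. By the implicit function theorem, the interface in $\{|\xi|<1\}$ is given by a graph $\tilde\psi$ over $\overline{B_1'}$, with
$$\tilde\psi(0)=0,\qquad\nabla\tilde\psi(0)=0,\qquad[\nabla\tilde\psi]_\alpha\le Cc^\alpha.$$
Choose $c$ so that $Cc^\alpha\le\delta/2$. Then $\frac{\delta}{2M}u(y+r_0O\xi)$ satisfies (8), with $|a|\le1/2$. By Step 1 there are affine functions $\ell_y^\pm$ such that
$$|u-\ell_y^\pm|\le Q|x-y|^{1+\alpha}\ \text{ in }\Omega^\pm\cap B_{r_0}(y),\qquad|\nabla\ell_y^\pm|\le Qr_0^\alpha,\tag{9}$$
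where $Q=CMr_0^{-1-\alpha}$.

For $s\le r_0$, each set $\Omega^\pm\cap B_s(y)$ contains a ball of radius $s/4$. Let $y,\hat y\in\Gamma\cap B_{3/4}$ with $s=|y-\hat y|\le r_0/2$. Comparing the two estimates (9) on such a ball gives
$$|\nabla\ell_y^\pm-\nabla\ell_{\hat y}^\pm|\le CQ|y-\hat y|^\alpha.\tag{10}$$

**Step 3: patching with the interior estimate.** We treat $\Omega^+$; the other side is identical. For $x\in\Omega^+\cap B_{1/2}$ let $t=\min\{\operatorname{dist}(x,\Gamma),r_0/10\}$.

If $t=r_0/10$, apply (D) to $u$ in $B_t(x)$. If $t<r_0/10$, apply (D) to $u-\ell_y^+$, where $y\in\Gamma$ is a point nearest to $x$, and use (9). In both cases
$$|\nabla u(x)|\le CQr_0^\alpha,\qquad[\nabla u]_{\alpha;B_{t/2}(x)}\le CQ.\tag{11}$$
In the second case we also have
$$|\nabla u(x)-\nabla\ell_y^+|\le CQt^\alpha.\tag{12}$$

Let $\hat x$ be another point of $\Omega^+\cap B_{1/2}$, with corresponding $\hat t$ and $\hat y$. Assume $\hat t\le t$ and put $s=|x-\hat x|$. We claim that
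$$|\nabla u(x)-\nabla u(\hat x)|\le CQs^\alpha.$$
If $s\ge r_0/20$ or $s<t/2$, this follows from (11). Otherwise $\hat t\le t\le2s<r_0/10$ and $|y-\hat y|\le5s<r_0/4$, so it follows from (10) and (12).

Thus $\nabla u$ extends to the closure of $\Omega^+\cap B_{1/2}$ with $C^{0,\alpha}$ norm at most $CQ$. At $y\in\Gamma$ the extension equals $\nabla\ell_y^+$, which is the gradient of $u^+$ there by (9). Since $Q\le C(1+L)^{1+1/\alpha}M$, this proves (3). ∎

## 7. A by-product: the Hölder estimate

The following is [SS, Theorem 1.1]. It was not used above.

**Corollary 8.** *Let $0<\alpha<1$ and $\psi\in C^{1,\alpha}(\overline{B_1'})$. Let $u\in C(B_1)$ be bounded, with $\mathcal M(D^2(\pm u))\ge-|f|$ in $B_1\setminus\Gamma$, where $f$ is bounded and continuous off $\Gamma$. Suppose that $u_\nu^+-u_\nu^-=g$ on $\Gamma$, with $|g|\le G$. Then*
$$\|u\|_{C^{0,\alpha_1}(\overline{B_{1/2}})}\le C\big(\|u\|_{L^\infty(B_1)}+G+\|f\|_{L^n(B_1)}\big),$$
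*where $\alpha_1>0$ depends only on $n,\lambda,\Lambda$, and $C$ depends also on $\alpha$ and $[\nabla\psi]_\alpha$.*

*Proof.* We may assume $G>0$. Since $\Gamma$ is a null set, we may replace $|f|$ by a bounded continuous majorant on $B_1$ with arbitrarily close $L^n$ norm.

Suppose first that $\psi$ is as in Lemma 3, and let $\omega=\operatorname{osc}_{B_1}u$. Replacing $u$ by $-u$ if necessary, we have $u\le\sup u-\omega/2$ on at least half of $B_{1/2}$. Take $\Phi$ from Lemma 3 with $b=-3G$, so that $|\Phi|\le CG$. The function
$$w=\sup u-u+\Phi+\|\Phi\|_{L^\infty}$$
is nonnegative and satisfies $\mathcal M(D^2(-w))\ge-|f|$ in all of $B_1$. The weak Harnack inequality [CC, Theorem 4.8] gives
$$\|w\|_{L^{p}(B_{1/2})}\le C\Big(\inf_{B_{1/2}}w+\|f\|_{L^n(B_1)}\Big),$$
with $p>0$ and $C$ depending only on $n,\lambda,\Lambda$. Since $w\ge\omega/2$ on half of $B_{1/2}$, we obtain
$$\operatorname{osc}_{B_{1/2}}u\le\mu\,\omega+C(G+\|f\|_{L^n}),\qquad\mu=\mu(n,\lambda,\Lambda)<1.$$

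By the change of coordinates in Section 6, the rescaled inequality holds in all sufficiently small balls centred on $\Gamma\cap B_{3/4}$. It also holds in balls that miss $\Gamma$, by the same argument with $\Phi=0$.

Now let $x\in\overline{B_{1/2}}$ and let $r$ be small. Either $B_r(x)$ misses $\Gamma$, or $B_r(x)\subset B_{2r}(y)\subset B_{4r}(y)\subset B_{5r}(x)$ for some $y\in\Gamma$. In both cases
$$\operatorname{osc}_{B_{r/2}(x)}u\le\mu\operatorname{osc}_{B_{5r}(x)}u+Cr\,(G+\|f\|_{L^n}).$$
Iterating gives the estimate for any $\alpha_1\in(0,1)$ with $10^{-\alpha_1}>\mu$. ∎

## References

[C] L. A. Caffarelli, *Interior a priori estimates for solutions of fully non-linear equations*, Ann. of Math. 130 (1989), 189–213.

[CC] L. A. Caffarelli and X. Cabré, *Fully Nonlinear Elliptic Equations*, AMS Colloquium Publications 43, 1995.

[CIL] M. G. Crandall, H. Ishii and P.-L. Lions, *User's guide to viscosity solutions of second order partial differential equations*, Bull. Amer. Math. Soc. 27 (1992), 1–67.

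[CLN] L. A. Caffarelli, Y. Y. Li and L. Nirenberg, *Some remarks on singular solutions of nonlinear elliptic equations. III: viscosity solutions, including parabolic operators*, arXiv:1101.2833.

[CSS] L. A. Caffarelli, M. Soria-Carro and P. R. Stinga, *Regularity for $C^{1,\alpha}$ interface transmission problems*, Arch. Ration. Mech. Anal. 240 (2021), 265–294.

[D] H. Dong, *A simple proof of regularity for $C^{1,\alpha}$ interface transmission problems*, arXiv:2004.09365.

[DFS] D. De Silva, F. Ferrari and S. Salsa, *Regularity of transmission problems for uniformly elliptic fully nonlinear equations*, Electron. J. Differ. Equ. Conf. 25 (2018), 55–63.

[E1] I. U. Erneta, *Fully nonlinear oblique transmission problems: Well-posedness*, arXiv:2606.14856.

[E2] I. U. Erneta, *Regularity theory for fully nonlinear oblique transmission problems*, arXiv:2606.14858.

[JS] D. Jesus and M. Soria-Carro, *Fully nonlinear parabolic fixed transmission problems*, arXiv:2507.19277.

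[SS] M. Soria-Carro and P. R. Stinga, *Regularity of viscosity solutions to fully nonlinear elliptic transmission problems*, Adv. Math. 435 (2023); arXiv:2207.13772. Statements and numbering refer to the arXiv version.
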